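\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hb}{\overline H}
\newcommand{\Fb}{\overline F}

\begin{document}

\title[Arithmetic degrees for orbits of subvarieties]
{Existence of arithmetic degrees for orbits of subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuzawa showed that the arithmetic degree of a dominant rational self-map exists at a
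point with generic orbit, and that it is a cohomological Lyapunov exponent.
We prove this for subvarieties of every dimension, and we replace genericity by a condition
on one closed subset that depends only on the map.
Along such an orbit of a $k$-dimensional subvariety, the growth rate of the degree is a product
of $k$ of the exponents. The normalized height either stays bounded or grows at a rate equal to
one of the remaining exponents.
No genericity assumption is needed for hypersurfaces or for surjective self-morphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a projective variety of dimension $d\ge1$ over $\QQ$, and let
$f\colon X\dashrightarrow X$ be a dominant rational map with indeterminacy locus $I_f$.
Let $h\ge1$ be an ample height function. If the orbit of $x\in X(\QQ)$ never meets $I_f$,
the \emph{arithmetic degree} of $f$ at $x$ is
\[
\alpha_f(x)=\lim_{n\to\infty}h(f^n(x))^{1/n},
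\]
when this limit exists. It is expected to be governed by the dynamical degrees
$\lambda_0(f),\dots,\lambda_d(f)$, for which we refer to \cite{Dang}.

\begin{conjecture}[Kawaguchi--Silverman \cite{KSb}]\label{conj}
The limit $\alpha_f(x)$ always exists. It equals $\lambda_1(f)$ when the orbit of $x$ is Zariski dense.
\end{conjecture}

The ratios $\mu_i=\lambda_i(f)/\lambda_{i-1}(f)$ are the \emph{cohomological Lyapunov exponents}
of Xie \cite{Xie}. They satisfy $\mu_1\ge\dots\ge\mu_d>0$.
Matsuzawa \cite[Theorems 1.3 and 2.2]{Mat} proved that $\alpha_f(x)$ exists and is one of the $\mu_i$
if the orbit is \emph{generic}, that is, if it visits each proper closed subset only finitely often.
For surjective morphisms, existence at all points is due to Kawaguchi and Silverman \cite{KSa}, and
Song, Xie and Yang \cite{SXY} showed that the value at a dense orbit is one of the $\mu_i$.
See \cite{MW,Xie} for cases of Conjecture \ref{conj} for rational maps, and \cite{HS} for upper bounds
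with polynomial error.

Dang, Ghioca, Hu, Lesieutre and Satriano \cite{DGHLS} extended the problem from points to subvarieties.
For a subvariety of dimension $k$, Song \cite{Song} bounded the upper growth rate of the heights of its
iterates by $\max\{\lambda_k(f),\lambda_{k+1}(f)\}$, and showed that the analogue of the equality in
Conjecture \ref{conj} can fail. In this paper we prove that the growth rate exists, and we describe
its possible values.

Fix a very ample line bundle $H$ on $X$ with a nef adelic metric $\Hb$ (see Convention below).
The \emph{normalized height} of a subvariety $W$ of dimension $k$ is
\[
h(W)=\frac{(\Hb^{k+1}\cdot W)}{(k+1)(H^k\cdot W)}\ \ge 1 .
\]
On points it is a Weil height for $H$.

\begin{definition}
Let $V\subset X$ be a subvariety of dimension $k$ with generic point $\eta$.
We say that $V$ has \emph{well-defined orbit} if, for all $n\ge0$, the point $f^n(\eta)$ lies outside $I_f$
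and its closure $V_n$ has dimension $k$. We then put
\[
\deg(f^n_*V)=\deg(f^n|_V\colon V\dashrightarrow V_n)\,(H^k\cdot V_n).
\]
The orbit is \emph{dense} if $\bigcup_nV_n$ is Zariski dense. It is \emph{generic} if
each proper closed subset contains $V_n$ for only finitely many $n$.
\end{definition}

The condition on dimensions is harmless, because $\dim V_n$ is eventually constant in any case.

\begin{definition}
A positive function $\sigma(s,t)$ of integers $0\le s\le t$ has \emph{uniform rate} $\nu>0$ if for every
$\varepsilon>0$ there is $C$ such that
\[
|\log\sigma(s,t)-(t-s)\log\nu|\le\varepsilon(t-s)+C\qquad\text{for all }0\le s\le t .
\]
A positive sequence $(u_n)$ has uniform rate $\nu$ if $u_t/u_s$ does. This implies $u_n^{1/n}\to\nu$.
\end{definition}

\begin{theorem}\label{main}
Let $f\colon X\dashrightarrow X$ be a dominant rational map on a projective variety of dimension $d$ over $\QQ$.
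There is a proper closed subset $Z_f\subset X$ with the following property.
Let $V$ be a subvariety of dimension $k$ with well-defined dense orbit, and suppose that $V_n\subset Z_f$ for only
finitely many $n$. Then:
\begin{enumerate}
\item The sequences $h(V_n)$ and $\deg(f^n_*V)$ have uniform rates. In particular, the limits
\[
\alpha_f(V)=\lim_{n\to\infty}h(V_n)^{1/n},\qquad
\delta_f(V)=\lim_{n\to\infty}\deg(f^n_*V)^{1/n}
\]
exist.
\item There is a $k$-element subset $J\subset\{1,\dots,d\}$ such that $\delta_f(V)=\prod_{j\in J}\mu_j$, and such that
either $h(V_n)$ is bounded or $\alpha_f(V)=\mu_i$ for some $i\notin J$.
\end{enumerate}
\end{theorem}

Every generic orbit satisfies the hypothesis. The unnormalized height $(\Hb^{k+1}\cdot f^n_*V)$ has growth rate
$\alpha_f(V)\delta_f(V)$. Part (2) contains a gap principle: if no $\mu_i$ equals $1$,
then $h(V_n)$ is bounded or grows exponentially.

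By Northcott's theorem, the height is unbounded on an infinite orbit of points. So the case $k=0$ gives
Matsuzawa's theorem, with one closed subset in place of all of them.

\begin{corollary}\label{points}
Suppose that $x\in X(\QQ)$ has well-defined dense orbit, and that $f^n(x)\in Z_f$ for only finitely many $n$.
Then $h(f^n(x))$ has uniform rate $\mu_i$ for some $i$.
\end{corollary}

In the next two results no closed subset has to be avoided.

\begin{corollary}\label{uncond}
Statements (1) and (2) of Theorem \ref{main} hold in each of the following cases.
\begin{enumerate}
\item[(a)] $V$ is a hypersurface with well-defined infinite orbit.
\item[(b)] $f$ restricts to an \'etale self-morphism of an open subset that meets $V$, and the orbit of $V$ is dense.
\end{enumerate}
In case (a), either $h(V_n)$ is bounded or $(\Hb^{d}\cdot f^n_*V)^{1/n}\to\lambda_d(f)$.
\end{corollary}

\begin{theorem}\label{morphism}
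Let $f\colon X\to X$ be a surjective morphism. Then statement (1) of Theorem \ref{main} holds for every subvariety $V$.
Statement (2) holds whenever the orbit of $V$ is dense.
\end{theorem}

This extends the results of \cite{KSa,SXY} quoted above from points to subvarieties.

\begin{remark}
For points, Conjecture \ref{conj} predicts that only $\mu_1$ occurs in (2).
For $1\le k\le d-1$, every $\mu_i$ can occur as $\alpha_f(V)$ for a generic orbit, and so can the bounded alternative
(Example \ref{example}).
We do not prove either half of Conjecture \ref{conj} in general. For arbitrary rational maps the condition on $Z_f$ remains,
and we do not show that $i=1$ in Corollary \ref{points}.
\end{remark}

As in \cite{Mat}, the starting point is Xie's recursive inequality for divisors. It is linear, so it applies directly to
heights of points. The height of a subvariety is instead a product of $k+1$ divisors. We factor its growth into ratios of
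mixed intersection numbers. By the Hodge index theorem these ratios obey a min--max principle, like singular values,
and this reduces each of them to the linear situation.
The use of reverse Khovanskii--Teissier inequalities to compare mixed degrees goes back to \cite{Dang,Xie}, and their
arithmetic form is derived from the Hodge index theorem in \cite{HS}.
The idea of neglecting base loci by means of the weak dynamical Mordell--Lang theorem is taken from the treatment of
surfaces in \cite{Xie}.

\medskip
\noindent{\bf Convention.}
\begin{itemize}
\item Varieties are integral and defined over $\QQ$. A \emph{model} of a projective variety is a normal projective variety
with a birational morphism to it. We write $H_m$ for $(f^m)^*H$ on a suitable model of $X$.
\item Adelic line bundles and nefness are as in \cite{Zhang,YZ}. Arithmetic intersection numbers are divided by the degree
of the field of definition. Pull-backs of nef adelic line bundles are nef, and their intersection numbers are non-negative.
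\item $\Fb$ is the trivial line bundle with the constant archimedean metric for which all points have height $1$.
It is nef, and intersecting with it gives the geometric intersection number of the other factors.
We require $\Hb-\Fb$ to be nef. For example, $\Hb$ may be the sum of $\Fb$ and $\mathcal O(1)$ with the Fubini--Study metric.
\item \emph{Siu's inequality} \cite[Theorem 2.2.15]{Laz} says that if $P,Q$ are nef $\mathbb R$-divisors in dimension $d$ and
$P^d>d\,P^{d-1}Q$, then $P-Q$ is big.
\item $o(j)$ denotes a quantity of absolute value at most $\varepsilon j+C_\varepsilon$ for every $\varepsilon>0$,
where $C_\varepsilon$ is independent of all time indices.
A set $E\subset\mathbb Z_{\ge0}$ has \emph{Banach density zero} if $\sharp(E\cap[s,s+j])=o(j)$.
\end{itemize}

\section{Mixed degrees and mixed heights}

In this section we set up the intersection theory along an orbit.
Let $V$ be a $k$-dimensional subvariety with well-defined orbit. We treat two cases at the same time.
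\begin{itemize}
\item \emph{Geometric case.} Put $q=k$. A \emph{class} is a real linear combination of nef line bundles on a model of $V$.
Let $L_n$ be the pull-back of $H$ by $f^n|_V$, and let $F=0$. This case is ignored when $k=0$.
\item \emph{Arithmetic case.} Put $q=k+1$. A \emph{class} is a real linear combination of nef adelic line bundles on a model of $V$.
Let $L_n$ be the pull-back of $\Hb$ by $f^n|_V$, and let $F=\Fb$.
\end{itemize}
A product of $q$ classes means their intersection number on a common model.
In the geometric case $L_n^q=\deg(f^n_*V)$. In the arithmetic case
\begin{equation}\label{eq:height}
FL_n^{q-1}=\deg(f^n_*V),\qquad L_n^q=q\,h(V_n)\deg(f^n_*V).
\end{equation}
We write $P\preceq Q$ if $PM\le QM$ for every product $M$ of $q-1$ nef classes. Thus $F\preceq L_n$.
The line bundles underlying the $L_n$ are nef and big. Hence any product of $q$ of the $L_n$ is positive.
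In the arithmetic case it stays positive when one factor is replaced by $F$.

\begin{lemma}\label{restrict}
Let $\overline D$ be a real linear combination of nef adelic line bundles on a model $Y$ of $X$, and suppose that $D$ is big.
There are a proper closed subset $Z\subset X$ and $C\ge0$, independent of $V$ and $n$, with the following property.
If $V_n\not\subset Z$, then $f^n|_V$ lifts to $Y$, and the pull-back $D_{(n)}$ satisfies
\[
0\preceq D_{(n)}+CF
\]
in both cases. If $\overline D$ is given on $X$ itself and $D$ is ample, we can take $Z=\emptyset$.
\end{lemma}

\begin{proof}
Decreasing the coefficients slightly and then taking a multiple, we may assume that $D$ is a line bundle with a non-zero section $z$.
Let $Z$ be the union of the image of $\operatorname{div}z$ and the locus over which $Y\to X$ is not an isomorphism.
Let $C$ be the normalized sum over all places $v$ of $\log^+\|z\|_{v,\sup}$. It is finite.

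If $V_n\not\subset Z$, then $z$ pulls back to a non-zero section $z'$ on a model of $V$. This settles the geometric case.
In the arithmetic case, $D_{(n)}M$ is the sum of $M\cdot\operatorname{div}z'\ge0$ and the normalized sum of the integrals of
$-\log\|z'\|_v$ against positive measures of mass $FM$ (see \cite{CLT}). So $D_{(n)}M\ge-C\,FM$.
When $D$ is ample, use finitely many sections without common zero.
\end{proof}

The next lemma is an inequality of Ptolemy type, familiar from hyperbolic geometry and from the theory of
Lorentzian polynomials \cite{BH}. For the case $P=Q$, compare \cite[Lemma 2.4]{HS}.

\begin{lemma}\label{ptolemy}
Let $q\ge2$. Fix a product $M$ of $q-2$ nef classes and write $(PQ)=PQM$. For nef classes $P,Q,R,S$ we have
\[
(PQ)(RS)\le2(PR)(QS)+2(PS)(QR).
\]
\end{lemma}

\begin{proof}
The form $(PQ)$ has at most one positive eigenvalue. In the geometric case this is the Hodge index theorem.
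In the arithmetic case we may assume by continuity that the factors of $M$ have big underlying line bundles.
Then the theorem of Yuan and Zhang \cite[Theorem 3.2]{YZ} says that $(PP)\le0$ on the hyperplane $(PF)=0$, which gives the claim.

Take the Gram matrix of $P,Q,R,S$ and replace its diagonal by zero. We have subtracted a positive semidefinite matrix, so there is
still at most one positive eigenvalue. As the trace is zero, the determinant is at most $0$.
Put $x=(PQ)(RS)$, $y=(PR)(QS)$ and $z=(PS)(QR)$. The determinant is $(x-y-z)^2-4yz$.
Hence $x\le y+z+2\sqrt{yz}\le2y+2z$.
\end{proof}

\begin{definition}
For $1\le i\le q$ and $0\le s\le t$, put
\[
\sigma_i(s,t)=\frac{L_t^{i}L_s^{q-i}}{L_t^{i-1}L_s^{q-i+1}} .
\]
\end{definition}

These ratios factor the growth that we want to study:
\begin{equation}\label{eq:factor}
L_t^q/L_s^q=\sigma_1(s,t)\cdots\sigma_q(s,t).
\end{equation}
They satisfy the following min--max principle.

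\begin{lemma}\label{minmax}
Let $M$ be a product of $q-1$ of the classes $L_n$. In the arithmetic case, one factor may be $F$ instead. Let $s\le t$.
\begin{enumerate}
\item[(a)] If at least $q-i$ factors of $M$ are $L_s$, then $L_tM/L_sM\ge4^{-q}\sigma_i(s,t)$.
\item[(b)] If at least $i-1$ factors of $M$ are $L_t$, then $L_tM/L_sM\le4^{q}\sigma_i(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is trivial for $q=1$. Otherwise let $R$ be a factor of $M$, and form $(\,\cdot\ \cdot\,)$ with the other $q-2$ factors.
Lemma \ref{ptolemy} with $P=Q=L_t$, and with $P=Q=L_s$, gives
\[
\frac14\,\frac{(L_tL_t)}{(L_sL_t)}\le\frac{(L_tR)}{(L_sR)}\le4\,\frac{(L_tL_s)}{(L_sL_s)} .
\]
For (a), keep $q-i$ factors $L_s$ and replace the others by $L_t$ one at a time, using the left inequality.
For (b), keep $i-1$ factors $L_t$ and replace the others by $L_s$, using the right one.
Both procedures end with $M=L_t^{i-1}L_s^{q-i}$, for which the ratio is $\sigma_i(s,t)$.
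\end{proof}

\begin{lemma}\label{mixed}
Suppose that each $\sigma_i$ has a uniform rate $\nu_i$. Then $\nu_1\ge\dots\ge\nu_q$, and for $n_1\ge\dots\ge n_q\ge r\ge0$ we have
\[
L_{n_1}\cdots L_{n_q}=L_r^q\ \prod_{i=1}^q\nu_i^{\,n_i-r}\ e^{o(n_1-r)} .
\]
\end{lemma}

\begin{proof}
Lemma \ref{minmax}(b) gives $\sigma_{i+1}\le4^q\sigma_i$, so the rates decrease.
By Lemma \ref{minmax}(a),
\[
\frac{L_{n_1}\cdots L_{n_i}L_r^{q-i}}{L_{n_1}\cdots L_{n_{i-1}}L_r^{q-i+1}}\ge4^{-q}\sigma_i(r,n_i).
\]
The product over $i$ is the required lower bound.

For the upper bound put $n_{q+1}=r$. For $i=1,\dots,q$ in turn, replace the first $i$ factors, which at that stage all equal $L_{n_i}$,
by $L_{n_{i+1}}$. By $i$ applications of Lemma \ref{minmax}(b), this divides the product by at most
$\prod_{j\le i}4^q\sigma_j(n_{i+1},n_i)$. We end with $L_r^q$, and
$\prod_i\prod_{j\le i}\nu_j^{\,n_i-n_{i+1}}=\prod_j\nu_j^{\,n_j-r}$.
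\end{proof}

\begin{remark}\label{ambient}
Take $V=X$ in the geometric case. By the projection formula $\sigma_i(s,t)=\sigma_i(0,t-s)$.
By the definition of dynamical degrees, this has uniform rate $\mu_i$.
So Lemma \ref{mixed} applies to the numbers $H_{n_1}\cdots H_{n_d}$, with $\nu_i=\mu_i$.
Such estimates on $X$ appear in \cite{Xie}.
\end{remark}

\section{Existence of arithmetic degree}\label{sec:existence}

This section proves statement (1) in Theorems \ref{main} and \ref{morphism}.

Let $\Sigma\subset(0,\infty)$ be a finite set containing $1$. A \emph{gap} is a connected component of $(0,\infty)\setminus\Sigma$.
We consider the inequality
\begin{equation}\label{eq:three}
4L_{n+m}\preceq B^{-m}L_{n+2m}+b^mL_n+KF
\end{equation}
and the following conditions.
\begin{enumerate}
\item[(H1)] There is $A\ge1$ such that $A^{-1}L_n\preceq L_{n+1}\preceq AL_n$ for all $n\ge0$.
\item[(H2)] If $b\le B$ lie in one gap and $m$ is large enough, there is $K\ge0$ such that \eqref{eq:three} holds for all $n$
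outside a set of Banach density zero.
\item[(H3)] Each gap contains a number $\beta$ such that, for some $K\ge0$ and some $m\ge1$ with $\beta^m+\beta^{-m}\ge5$,
inequality \eqref{eq:three} holds with $b=B=\beta$ for all $n\ge0$.
\end{enumerate}

\begin{proposition}\label{regular}
In either case, (H1)--(H3) imply that every $\sigma_i$ has a uniform rate.
\end{proposition}

A \emph{test sequence} is a sequence $g(n)=L_nM$, where $M$ is a fixed product of $q-1$ of the classes $L_j$.
We first show that a test sequence cannot slow down once it has begun to grow faster than a given rate.

\begin{lemma}\label{turning}
Assume (H1)--(H3), and let $\gamma\in(0,\infty)\setminus\Sigma$. There is $C\ge1$ such that every test sequence $g$ has a time
$\tau\in\mathbb Z_{\ge0}\cup\{\infty\}$ with
\begin{equation}\label{eq:turn}
\begin{aligned}
g(t)&\le C\gamma^{t-s}g(s)&&\text{for }s\le t\le\tau,\\
g(t)&\ge C^{-1}\gamma^{t-s}g(s)&&\text{for }\tau\le s\le t.
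\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta,m_0,K_0$ be given by (H3) for the gap containing $\gamma$. Let $K\ge K_0$; we fix its value below.
For $g(n)=L_nM$, put $G(n)=g(n)+K\,FM$. Then $g\le G\le(K+1)g$ and $A^{-1}\le G(n+1)/G(n)\le A$.
Since $\beta^{m_0}+\beta^{-m_0}\ge5$, condition (H3) gives
\[
4G(n+m_0)\le\beta^{-m_0}G(n+2m_0)+\beta^{m_0}G(n)\qquad(n\ge0).
\]
So the sequence $j\mapsto\beta^{-jm_0}G(jm_0)$ is convex. It is non-increasing up to some $j_0\le\infty$, and non-decreasing from $j_0$ on.
Put $\tau=j_0m_0$. Then \eqref{eq:turn} holds with $(G,\beta,C_1)$ in place of $(g,\gamma,C)$, where $C_1$ depends only on $A,\beta,m_0$.
In particular $C_1$ does not depend on $K$.

Choose $b<B$ in the same gap with $\beta,\gamma\in(b,B)$. As $1\in\Sigma$, either $b>1$ or $B<1$.
Take $m$ so large that (H2) applies and
\[
b^m+B^{-m}\ge5,\qquad C_1b^m\le\beta^m,\qquad C_1\beta^m\le B^m .
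\]
Now fix $K\ge K_0$ for which \eqref{eq:three} holds outside a set $E$ of Banach density zero.
None of $m,K,E$ depends on $g$. For $n\notin E$ we have
\[
4G(n+m)\le B^{-m}G(n+2m)+b^mG(n).
\]
If $n+2m\le\tau$, the first term on the right is at most $G(n+m)$, so $G(n+m)\le b^mG(n)$.
If $n\ge\tau$, the second term is at most $G(n+m)$, so $G(n+2m)\ge B^mG(n+m)$.

Let $[s,t]$ lie on one side of $\tau$. Cut it into steps of length $m$ and one shorter step.
The estimate just found applies to all but $o(t-s)$ of the steps, and on every step $G$ changes by a factor between $A^{-m}$ and $A^m$.
Therefore $G(t)\le b^{t-s}e^{o(t-s)}G(s)$ if $t\le\tau$, and $G(t)\ge B^{t-s}e^{o(t-s)}G(s)$ if $\tau\le s$.
The errors are uniform in $g$. Since $b<\gamma<B$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
By (H1) we have $A^{-(t-s)}\le\sigma_i(s,t)\le A^{t-s}$. Put
\[
\nu=\limsup_{j\to\infty}\ \sup_{r\ge0}\ \sigma_i(r,r+j)^{1/j}.
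\]
Then $\sigma_i(s,t)\le\nu^{t-s}e^{o(t-s)}$, and we need the matching lower bound.

Let $0<\gamma<\nu$ with $\gamma\notin\Sigma$, and take $C$ from Lemma \ref{turning}.
There are $r<r'$ with $\sigma_i(r,r')>4^qC\gamma^{r'-r}$.
Given $r'\le s\le t$, consider the test sequence
\[
g(n)=L_nL_t^{i-1}L_r^{q-i}.
\]
Lemma \ref{minmax}(a) gives $g(r')>C\gamma^{r'-r}g(r)$. So the time $\tau$ attached to $g$ is less than $r'$.
By Lemma \ref{minmax}(b) and \eqref{eq:turn},
\[
\sigma_i(s,t)\ge4^{-q}\,\frac{g(t)}{g(s)}\ge4^{-q}C^{-1}\gamma^{t-s}.
\]
By (H1), the same bound holds with a smaller constant for the finitely many $s<r'$.
We can take $\gamma$ arbitrarily close to $\nu$, so $\sigma_i$ has uniform rate $\nu$.
\end{proof}

It remains to check (H1)--(H3). Put
\[
D(b,B,m)=B^{-m}H_{2m}+b^mH-4H_m .
\]

\begin{lemma}\label{big}
If $0<b\le B$ and $[b,B]$ contains no $\mu_i$, then $D(b,B,m)$ is big for all large $m$.
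\end{lemma}

\begin{proof}
If $b>\mu_1=\lambda_1(f)$, then $b^mH-4H_m$ is big for large $m$ by Siu's inequality.
Otherwise $\mu_{l+1}<b\le B<\mu_l$ for some $1\le l\le d$, where $\mu_{d+1}=0$.
Xie's inequality (\cite[Theorem 3.6]{Xie}, as used in \cite[Lemma 2.4]{Mat}) says that for every $\varepsilon\in(0,1)$ and all large $m$, the divisor
\[
H_{2m}+(\mu_l\mu_{l+1})^mH-(\varepsilon\mu_l)^mH_m
\]
is big. Choose $\varepsilon$ with $\varepsilon\mu_l>B$ and $\mu_{l+1}/\varepsilon<b$, and multiply by $4(\varepsilon\mu_l)^{-m}$.
For large $m$, the divisor $D(b,B,m)$ is the sum of the result and a nef divisor.
\end{proof}

\begin{lemma}\label{weak}
If the orbit of $V$ is dense and $Z\subsetneq X$ is closed, then $\{n\mid V_n\subset Z\}$ has Banach density zero.
\end{lemma}

\begin{proof}
We may assume $V\ne X$. View the generic point of $V$ as a $\mathbb C$-point of $X$.
By the weak dynamical Mordell--Lang theorem \cite[Corollary 1.5]{BGTb}, the set of times at which a well-defined orbit of a rational map
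visits a closed subset is the union of finitely many arithmetic progressions and a set of Banach density zero.
Suppose that our set contained an infinite progression of difference $r$. Then all but finitely many $V_n$ would lie in the closures of the
images of $Z$ under $f^0,\dots,f^{r-1}$. These have dimension less than $d$, contrary to density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\Sigma=\{1,\mu_1,\dots,\mu_d\}$. In each gap choose $\beta$, and then choose $m$ such that $\beta^m+\beta^{-m}\ge5$ and
$D(\beta,\beta,m)$ is big. Choose also $A_0$ such that $A_0H-H_1$ and $A_0H_1-H$ are big.
Give all these divisors the metrics induced by $\Hb$. Let $Z_f$ be the union of the finitely many closed subsets that Lemma \ref{restrict} attaches to them.

Replacing $V$ by some $V_n$ affects neither the hypotheses nor the conclusions of the theorem. So assume $V_n\not\subset Z_f$ for all $n$.
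Then (H3) holds, and (H1) holds because $F\preceq L_n$. Condition (H2) follows from Lemmas \ref{big}, \ref{restrict} and \ref{weak}.
By Proposition \ref{regular} and \eqref{eq:factor}, the sequence $L_n^q$ has a uniform rate in both cases. We conclude by \eqref{eq:height}.
\end{proof}

\begin{proof}[Proof of statement (1) in Theorem \ref{morphism}]
A surjective self-morphism is finite. So every $V$ has well-defined orbit and $H_1$ is ample.
The map $f_*$ is an automorphism of $N_1(X)_{\mathbb R}$ that preserves the closed cone of curves.
Let $\Sigma$ consist of $1$ and the moduli of its eigenvalues.

Let $b\le B$ lie in one gap, and fix a norm on $N_1(X)_{\mathbb R}$. This space is the direct sum of two invariant subspaces, on which the
eigenvalues have modulus greater than $B$ and less than $b$ respectively. Hence there are $c_m\to\infty$ with
\[
B^{-m}\|f_*^{2m}\xi\|+b^m\|\xi\|\ge c_m\|f_*^m\xi\|\qquad\text{for all }\xi .
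\]
On the closed cone of curves, $(H\cdot\xi)$ is comparable to $\|\xi\|$.
By Kleiman's criterion, $D(b,B,m)$ is therefore ample for large $m$. So are $A_0H-H_1$ and $A_0H_1-H$ for large $A_0$.
The last part of Lemma \ref{restrict} now gives (H1)--(H3) for every $V$, and we finish as in the previous proof.
\end{proof}

\section{Values of arithmetic degree}

We now prove statement (2). Throughout this section we assume that, in both cases, (H1) holds and all the $\sigma_i$ have uniform rates.
Section \ref{sec:existence} shows that we may do so in Theorems \ref{main} and \ref{morphism}.
When we need to tell the cases apart, we write $\nu_1\ge\dots\ge\nu_k$ for the geometric rates and
$\hat\nu_1\ge\dots\ge\hat\nu_{k+1}$ for the arithmetic ones. By \eqref{eq:height} and \eqref{eq:factor},
\begin{equation}\label{eq:rates}
\delta_f(V)=\nu_1\cdots\nu_k,\qquad\alpha_f(V)\,\delta_f(V)=\hat\nu_1\cdots\hat\nu_{k+1}.
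\end{equation}

\begin{proposition}\label{delete}
The list $\nu_1,\dots,\nu_k$ is obtained from $\hat\nu_1,\dots,\hat\nu_{k+1}$ by deleting one term. The deleted term is $\alpha_f(V)$.
\end{proposition}

\begin{proof}
The second assertion follows from the first and \eqref{eq:rates}. For the first we may assume $k\ge1$. We work in the arithmetic case.
Lemma \ref{minmax} with $M=FL_t^{i-1}L_s^{k-i}$ gives
\begin{equation}\label{eq:interlace}
\hat\nu_i\ge\nu_i\ge\hat\nu_{i+1}\qquad(1\le i\le k).
\end{equation}
So it suffices to show that if $\nu_i<\hat\nu_i$, then $\nu_j=\hat\nu_{j+1}$ for all $j\ge i$.

For $n\ge1$, form $(\,\cdot\ \cdot\,)$ with the $k-1$ factors $L_nL_{2n}\cdots L_{(k-1)n}$. For real $x\in[0,k]$, put
\begin{align*}
u(x)&=\lim_{n\to\infty}\tfrac1n\log\big[(L_{\lfloor xn\rfloor}F)(L_0L_{kn})\big],\\
v(x)&=\lim_{n\to\infty}\tfrac1n\log\big[(L_{\lfloor xn\rfloor}L_0)(FL_{kn})\big],\\
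w(x)&=\lim_{n\to\infty}\tfrac1n\log\big[(L_{\lfloor xn\rfloor}L_{kn})(FL_0)\big].
\end{align*}
Products containing $F$ are geometric intersection numbers. So Lemma \ref{mixed} shows that these limits exist and are continuous in $x$.
It also shows that on the interval $\Delta_i=[k-i,k-i+1]$ they are affine, with slopes $\log\nu_i$, $\log\hat\nu_i$ and $\log\hat\nu_{i+1}$ respectively.
In particular $v-w$ is non-decreasing. By Lemma \ref{ptolemy}, none of $u(x),v(x),w(x)$ is strictly greater than both of the others.
Hence $u=\max\{v,w\}$ wherever $v\ne w$.

Suppose that $\nu_i<\hat\nu_i$, and that $\nu_j>\hat\nu_{j+1}$ for some $j\ge i$.
The functions $u$ and $v$ do not agree on any open subinterval of $\Delta_i$. So $v\le w$ on $\Delta_i$, and by monotonicity also on $\Delta_j$.
Likewise $u$ and $w$ do not agree on any open subinterval of $\Delta_j$, so $v\ge w$ there.
Thus $v=w$ on $\Delta_j$, and $\hat\nu_j=\hat\nu_{j+1}<\nu_j$. This contradicts \eqref{eq:interlace}.
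\end{proof}

\begin{proposition}\label{mult}
Suppose that the orbit of $V$ is dense. In the arithmetic case, suppose also that $h(V_n)$ is unbounded.
Then each $\mu>0$ occurs among the rates of $\sigma_1,\dots,\sigma_q$ at most as often as it occurs among $\mu_1,\dots,\mu_d$.
\end{proposition}

\begin{proof}
Let $\mu$ occur exactly $p\ge0$ times among the $\mu_j$. Assume for contradiction that $\sigma_{a+1},\dots,\sigma_{a+p+1}$ all have rate $\mu$.
In the arithmetic case $V\ne X$, since the heights are unbounded. So $p+1\le q\le d$ in both cases.

\smallskip
\emph{Step 1: an estimate on $X$.}
Put $N_m=\mu^{-m}H_{2m}+\mu^mH$. Expanding the power of $N_m$ and using Remark \ref{ambient}, we get
$H_m^{y}N_m^{d-y}=(\lambda_d(f)\,\omega_y)^me^{o(m)}$ for $0\le y\le d$, where
\[
\omega_y=\max_{x+z=d-y}\ \prod_{j\le x}\frac{\mu_j}{\mu}\prod_{j>d-z}\frac{\mu}{\mu_j}
\]
and $x,z$ run over non-negative integers.
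Exactly $d-p$ of the $\mu_j$ differ from $\mu$. Hence $\omega_p=\prod_{j=1}^d\max\{\mu_j/\mu,\mu/\mu_j\}$.
For $y=p+1$, each product omits one of these $d-p$ indices, so $\omega_{p+1}<\omega_p$. Therefore
\[
\rho_m:=2d\,\frac{H_m^{p+1}N_m^{d-p-1}}{H_m^{p}N_m^{d-p}}
\]
tends to zero exponentially fast.

\smallskip
\emph{Step 2: some big divisors.}
Fix $m$, and a model $Y$ of $X$ on which $f^m$ and $f^{2m}$ are morphisms. The bundle $H_m$ on $Y$ is globally generated.
Choose general sections $z_0,\dots,z_d$ of it. Any $r\le d$ of them cut out a subset of codimension $r$, and the whole collection has no common zero.
Let $Y'\to Y$ be the normalized graph of the maps $z_j/z_0\colon Y\dashrightarrow\PP^1$ for $1\le j\le d$.
Let $T_j$ be the pull-back of $\mathcal O_{\PP^1}(1)$ by the $j$-th map, with the canonical metric that defines the standard height on $\PP^1$.
It is nef. On $\PP^1$ this metrized bundle has self-intersection zero. By the projection formula, every geometric or arithmetic
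intersection number that contains a pull-back of $T_j$ twice vanishes. We write this as $T_j^2=0$.

The divisor of $z_0$ on $Y'$ is the coefficientwise maximum of the polar divisors of the $z_j/z_0$.
So $H_m-T_j$ and $\sum_jT_j-H_m$ are effective. It follows that
\begin{equation}\label{eq:big1}
2H_m-T_j\quad\text{and}\quad 2(T_1+\dots+T_d)-H_m\quad\text{are big.}
\end{equation}

Let $I\subset\{1,\dots,d\}$ have $p$ elements. Put $T_I=\prod_{j\in I}T_j$ and $S_I=\sum_{j\in I}T_j$.
Then $S_I^p=p!\,T_I$ and $S_I^{p+1}=0$.
The cycle class $T_I$ is that of a general fibre of $(z_j/z_0)_{j\in I}$, and its push-forward to $Y$ is $H_m^p$.
Indeed, over $z_0\ne0$ such a fibre coincides with a complete intersection $\{z_j=c_jz_0,\ j\in I\}$.
The latter has no component inside $z_0=0$, by the choice of the sections.

Apply Siu's inequality to $P=\rho_mN_m+cS_I$ and $Q=H_m$.
The expression $P^d-d\,P^{d-1}Q$ is a polynomial in $c$ of degree at most $p$. Its coefficient of $c^p$ is
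\[
p!\binom dp\rho_m^{d-p-1}\Big(\rho_m\,H_m^pN_m^{d-p}-(d-p)\,H_m^{p+1}N_m^{d-p-1}\Big)>0 .
\]
Hence for large $c$,
\begin{equation}\label{eq:big2}
\rho_mN_m+cS_I-H_m\quad\text{is big.}
\end{equation}

\smallskip
\emph{Step 3: restriction to the orbit.}
Apply Lemma \ref{restrict} to the divisors in \eqref{eq:big1} and \eqref{eq:big2}.
We obtain a proper closed subset $Z\subset X$ and a constant $C$, both depending on $m$. Let $V_n\not\subset Z$. Put
\[
L=L_{n+m},\qquad N=\mu^{-m}L_{n+2m}+\mu^mL_n,\qquad M=L_{n+2m}^{a}L_n^{q-a-p-1},
\]
and keep the name $T_j$ for the pull-back of $T_j$ by the lift of $f^n|_V$. Then
\[
L\preceq2\sum_jT_j+CF,\qquad L\preceq\rho_mN+cS_I+CF,\qquad T_j\preceq2L+CF .
\]
By the last relation and (H1), each of $L_{n+m},L_{n+2m},T_j,F$ is $\preceq C'L_n$, with $C'$ independent of $n$.
So any product of these classes and $L_n$ that has a factor $F$ is at most a constant times $FL_n^{q-1}$.
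We write $R$ for any quantity with such a bound. The constant may depend on $m$ but not on $n$.
Using the three relations in order, together with $T_j^2=0$ and hence $S_IT_I=0$, we find
\begin{equation}\label{eq:chain}
\begin{aligned}
L^{p+1}M&\le2^pp!\sum_{I}L\,T_IM+R\\
&\le2^pp!\,\rho_m\sum_{I}N\,T_IM+R\ \le\ (4d)^p\rho_m\,NL^pM+R .
\end{aligned}
\end{equation}

Order the factors of $L^{p+1}M$ by decreasing time. The copies of $L$ occupy positions $a+1,\dots,a+p+1$, where the rate is $\mu$.
By Lemma \ref{mixed}, replacing one of them by $L_{n+2m}$ multiplies the product by $\mu^me^{o(m)}$, and replacing one by $L_n$ multiplies it
by $\mu^{-m}e^{o(m)}$. Thus $NL^pM=e^{o(m)}L^{p+1}M$, uniformly in $n$.
By Step 1 we can fix $m$ so large that $(4d)^p\rho_mNL^pM\le\frac12L^{p+1}M$ for all $n$.
Also $L^{p+1}M\ge A^{-2mq}L_n^q$ by (H1). So \eqref{eq:chain} gives a constant $C''$ with
\[
L_n^q\le C''\,FL_n^{q-1}\qquad\text{whenever }V_n\not\subset Z .
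\]

By Lemma \ref{weak}, every sufficiently long interval of integers contains such an $n$.
In the geometric case $F=0$ and $L_n^q>0$, which is a contradiction.
In the arithmetic case, \eqref{eq:height} gives $h(V_n)\le C''$ for these $n$.
By (H1), the ratios $h(V_{n+1})/h(V_n)$ are bounded. So the whole sequence $h(V_n)$ is bounded, again a contradiction.
\end{proof}

\begin{proof}[Proof of statement (2) in Theorems \ref{main} and \ref{morphism}]
If $h(V_n)$ is bounded, the geometric case of Proposition \ref{mult} and \eqref{eq:rates} give the set $J$.
Otherwise, the arithmetic case shows that $\hat\nu_1,\dots,\hat\nu_{k+1}$ are exponents $\mu_j$ with distinct indices.
By Proposition \ref{delete}, one of them is $\alpha_f(V)$ and the product of the others is $\delta_f(V)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uncond}]
In case (a) the $V_n$ are distinct prime divisors, so the orbit is generic and Theorem \ref{main} applies.
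If $h(V_n)$ is unbounded, then $J\cup\{i\}=\{1,\dots,d\}$, and so $\alpha_f(V)\delta_f(V)=\lambda_d(f)$.

In case (b), view the generic point of $V$ as a $\mathbb C$-point.
By the dynamical Mordell--Lang theorem for \'etale maps \cite{BGTa}, the set $\{n\mid V_n\subset Z_f\}$ is the union of a finite set and
finitely many arithmetic progressions. By Lemma \ref{weak} it is finite.
\end{proof}

\begin{example}\label{example}
Let $X=(\PP^1)^d$ and $f(x_1,\dots,x_d)=(x_1^{a_1},\dots,x_d^{a_d})$ with $a_1>\dots>a_d\ge2$. Then $\mu_j=a_j$.
Take $\Hb=T_1+\dots+T_d+\Fb$, where $T_j$ is the canonically metrized $\mathcal O(1)$ of the $j$-th factor.
Let $J\subset\{1,\dots,d\}$ and $i\notin J$ be such that $1\in J\cup\{i\}$. Define $V\cong(\PP^1)^J$ by
\[
x_i=2,\qquad x_j=x_1\quad(j\notin J\cup\{i\}).
\]
A monomial in the $x_j$ pulls back under $f^n|_V$ to a power of $2$ times a monomial in the coordinates of $V$.
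Every non-trivial integer combination of the $a_j^n$ tends to $\pm\infty$.
So for two distinct monomials, either the pulled-back monomials differ for large $n$, or the difference of the exponents of $2$ tends to $\pm\infty$.
Hence no non-zero polynomial vanishes on infinitely many $V_n$, and the orbit is generic.

Numerically $L_n=\sum_{j\in J}c_{j,n}T_j+c_nF$, where $c_{j,n}$ is comparable to $a_j^n$ and $c_n$ is comparable to $a_i^n$.
Since $T_j^2=0$ and $F^2=0$, we get $\deg(f^n_*V)=k!\prod_{j\in J}c_{j,n}$ and $h(V_n)=c_n$. Thus
\[
\delta_f(V)=\prod_{j\in J}\mu_j,\qquad\alpha_f(V)=\mu_i .
\]
If $1\in J$ and $V$ is defined instead by $x_j=x_1$ for all $j\notin J$, the orbit is again generic, and $h(V_n)=1$ for all $n$.
So every possibility in Theorem \ref{main}(2) that involves the index $1$ occurs.
For points, the assertion that $\mu_1$ must be involved is the second half of Conjecture \ref{conj}.
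\end{example}

\end{document}
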